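# Raising the capture velocity of a narrow-line erbium magneto-optical trap beyond the limit of angled slowing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a second slowing stage for a narrow-line erbium magneto-optical trap (MOT). Three pairs of counter-propagating 401 nm beams, placed upstream in the quadrupole field of the MOT, slow the atoms and focus them onto the trap center. In the mean radiation-pressure model, we prove that every atom with a forward speed of 5–25 m/s, within a finite range of transverse positions and velocities, passes within 4 mm of the center at less than 4.8 m/s. We also prove a limit on conventional angled slowing that holds for any power, detuning and beam profile. In a uniform field, a symmetric angled pair cannot extend a capture velocity of 5 m/s beyond 9.1 m/s at 45°, or beyond 10.6 m/s at any angle. All results are analytical.

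## I. Introduction

Experiments on dipolar quantum gases of Er and Dy usually begin with a MOT on a line less than 200 kHz wide [1]. Such a line gives temperatures near 10 μK, but it captures only atoms moving at a few meters per second. A Zeeman slower tuned to so low a speed produces a beam that spreads well beyond the trap.

Angled slowing reduces this loss with two broad-line beams that cross just before the MOT. It was introduced for Yb [2] and then applied to Dy [3]. Seo *et al.* [4] brought it to Er, raising the exit speed of their slower from 3.8 to 7.6 m/s and trapping $1.1\times10^8$ atoms. They left a detailed theory open. The twentyfold gain first reported for Dy was found again in 2026 [5].

The closest theoretical work is the simulation of Plotkin-Swing *et al.* [2]. It gave a captured fraction of 25% and identified the velocity spread of the slowed beam as the main remaining loss. Other approaches replace the slower with a two-dimensional MOT [6] or surround the trap with a shell of broad-line light [7]. The shell has loaded Yb from a beam at about 25 m/s.

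Here we show that the narrow velocity acceptance of angled slowing follows from the Lorentzian line shape, so that more power cannot remove it. We also give a second stage that exceeds this limit while keeping its light 8 mm from the trap center. Its ingredients, moving molasses and magneto-optical focusing, come from atom funnels [8,9], and its layout resembles the upstream part of the shell in Ref. [7]. To our knowledge, the limit, the condition for focusing onto the MOT in both planes, and the proof of capture for a finite three-dimensional beam are new.

## II. Proposed setup

We use the transition and trap of Ref. [4]. The 401 nm line of $^{166}$Er has wavenumber $k$, width $\Gamma=2\pi\times29.7$ MHz and recoil velocity $v_r=6.0$ mm/s. Hence
$$w\equiv\Gamma/2k=5.95\ \text{m/s},\qquad kv_r=94.0\ \text{ms}^{-1}.$$
Atoms travel along $+x$ toward a MOT at the origin. The field is $b(x,y,-2z)$ with $2b=3.5$ G/cm. For a Landé factor $g=1.16$, the Zeeman shift corresponds to a velocity gradient
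$$\kappa=g\mu_Bb/\hbar k=0.114\ \text{ms}^{-1},\qquad K\equiv2\kappa .$$

**Model.** We use the rate-equation force
$$\dot{\mathbf v}=\frac{v_r\Gamma}{2}\,\frac{\sum_j\mathbf n_j s_jL(\zeta_j)}{1+S},\qquad S=\sum_js_jL(\zeta_j),\qquad L(\zeta)=\frac1{1+\zeta^2}.\tag{1}$$
Beam $j$ has direction $\mathbf n_j$, local saturation parameter $s_j$ and red detuning $\zeta_j$ in units of $\Gamma/2$. The detuning includes the Doppler shift and the Zeeman shift from the field component along the beam. Other forces and recoil fluctuations are omitted.

Following Ref. [2], we count an atom as captured if it passes within a distance $R$ of the center at a speed of at most $v_c$. We take $R=6$ mm, the MOT beam radius in Ref. [4]. We assume $v_c=5$ m/s, which lies between the two exit speeds of Ref. [4] and equals the value calculated for the similar Yb line [7].

**Beams.** Let $\mathbf e_{1,2}=(\hat{\mathbf x}\pm\hat{\mathbf y})/\sqrt2$. For a clearance $D$ and a beam width $W$, define
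$$Y_i=D-\mathbf e_i\cdot\mathbf r,\qquad u_i=-\dot Y_i,\qquad Y_a=2D,\qquad Y_b=2D+W.$$
The trap center is at $Y_1=Y_2=D$, $z=0$. The stage consists of three balanced, flat-top pairs of beams with the helicities of an ordinary MOT.

- Pair 1 runs along $\pm\mathbf e_1$ and fills the sheet $Y_a\le Y_2\le Y_b$, $|z|\le h$.
- Pair 2 runs along $\pm\mathbf e_2$ and fills the sheet $Y_a\le Y_1\le Y_b$, $|z|\le h$.
- Pair 3 is vertical. It lights the parts of these sheets where $Y_a\le Y_1,Y_2\le Y_b+\delta$.

Pair $i$ has mean red detuning $\xi_i\Gamma/2$ and saturation parameter $s_i$ per beam. In each horizontal pair, the forward-going beam is higher in angular frequency than the other by $2k\kappa D$.

The two beams of pair $i$ then have $\zeta=\xi_i\mp q_i$, where $q_i=p_i/w$ and
$$p_{1,2}=u_{1,2}-\kappa Y_{1,2},\qquad p_3=\dot z+Kz .$$
By Eq. (1), pair $i$ gives an acceleration $-\gamma_ip_i$ along its axis, with
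$$\gamma_i=\frac{4kv_r\,s_i\xi_i}{(1+S)\,Q_i},\qquad Q_i=(1+\xi_i^2)^2-2(\xi_i^2-1)q_i^2+q_i^4.\tag{2}$$

**Parameters.** We choose $D=8$ mm, $W=36$ mm, $h=6.5$ mm and $\delta=5.66$ mm, with
$$\xi_{1,2}=2,\quad s_{1,2}=0.05,\qquad \xi_3=1,\quad s_3=0.017 .$$
The frequency difference within a horizontal pair is 4.55 MHz. With $I_s=56$ mW/cm², each horizontal beam carries about 13 mW and each vertical beam at most 17 mW. The total is at most 86 mW, compared with 28 mW for the angled beams of Ref. [4].

## III. Characterization of the second stage

### A. Acceptance

**Result 1.** *Suppose an atom first reaches a sheet with*
$$5\le v_x\le25\ \text{m/s},\quad |v_y|,|v_z|\le2\ \text{m/s},\quad |y|\le4\ \text{mm},\quad |z|\le3\ \text{mm}.$$
*Under Eq. (1), it passes within 4 mm of the trap center at a speed below 4.8 m/s, and is therefore captured.*

*Proof.* Lengths are in mm and times in ms. At entry,
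$$2.12\le u_i\le U=19.1,\qquad |u_1-u_2|\le\Delta=2.83,\qquad |Y_1-Y_2|\le\delta .$$
A component $u_i$ can decrease only while $u_i>\kappa Y_i$, and increase only while $u_i<\kappa Y_i$. Thus $0<u_i\le U$ in the stage, and no atom turns around.

*Friction rates.* Pair $i$ contributes at most $s_i[1+L(\xi_i)]$ to $S$, so $S\le0.146$. For the horizontal pairs, $Q_i=16+(q_i^2-3)^2$, which is at most 25 when $q_i^2\le6$. For the vertical pair, $Q_3=4+q_3^4$. Wherever the pair in question is present, Eq. (2) gives
$$\gamma_{1,2}\le\gamma_+=2.4,\qquad \gamma_i\ge\gamma=1.3.\tag{3}$$
The lower bound requires $|p_i|\le14.5$ for $i=1,2$ and $|p_3|\le2.9$ for $i=3$. We check these conditions where we use it.

*Vertical motion.* Pair 3 acts from entry until one of the $Y_i$ reaches $Y_a$. During this time,
$$\dot z=p_3-Kz,\qquad \dot p_3=-(\gamma_3-K)p_3-K^2z .$$
Define $V=|z|+|p_3|/(\gamma-2K)$. Initially $|p_3|\le2.69$ and $V\le6.2$. While Eq. (3) holds,
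$$\dot V\le-\nu V,\qquad \nu=K\,\frac{\gamma-3K}{\gamma-2K}=0.166 .$$
Hence $|z|\le6.2<h$. Also, $|p_3|$ decreases whenever it exceeds $K^2h/(\gamma-K)<0.32$, so the condition on $p_3$ is preserved. Integration gives
$$|z|\le6.2e^{-\nu t},\qquad |p_3|\le2.69e^{-(\gamma-K)t}+\frac{6.2K^2e^{-\nu t}}{\gamma-K-\nu}.$$
Once a time of 4.5 has elapsed,
$$|z|\le2.94,\qquad |p_3|\le0.2.\tag{4}$$

*Entrance.* An off-axis atom meets one sheet before the other and is deflected. By symmetry, let $Y_2=Y_b\le Y_1$ at entry. Pair 2 is absent, and $u_2$ is constant, for the time $t_1$ that $Y_1$ takes to reach $Y_b$. Put $c=\kappa Y_b=5.928$.

If $u_1(0)\ge c$, then $u_1\ge c$ and $\dot u_1\ge-\gamma_+(u_1-c)$ during this time. Integrating twice and using $1-e^{-x}\ge x/(1+x)$, we obtain
$$\delta\ge ct_1+\frac{[u_1(0)-c]\,t_1}{1+\gamma_+t_1}.$$
With $u_2\le u_1(0)+\Delta$, this implies
$$u_2t_1\le\delta+(\gamma_+\delta+\Delta)t_1-\gamma_+ct_1^2\le\delta+\frac{(\gamma_+\delta+\Delta)^2}{4\gamma_+c}<10.4 .$$

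If $u_1(0)<c$, then $u_1\ge u_1(0)$ during this time. Hence $u_2t_1\le\delta(1+\Delta/2.12)<13.3$, and both velocity components stay below $c+\Delta<8.8$.

The atom therefore enters the overlap of the sheets with either
$$Y_i\ge41.6,\ \ u_i\le19.1\qquad\text{or}\qquad Y_i\ge38.7,\ \ u_i\le8.8\tag{5}$$
for both $i$.

*Overlap.* Restart the clock, and let $t_0$ be the first time at which one of the $Y_i$ equals $Y_a$. By Eq. (5), $p_i(0)<14.4$. The derivative $\dot p_i=-(\gamma_i-\kappa)p_i+\kappa^2Y_i$ is negative at $p_i=14.4$, and $p_i\ge-c$ because $u_i>0$. Equation (3) thus holds up to $t_0$.

Let $\lambda_1=0.1263$ and $\lambda_2=1.1737$ be the roots of $\lambda^2-\gamma\lambda+\gamma\kappa=0$, and put $r_i=u_i-\lambda_1Y_i$. If $r_i>0$, then $p_i>0$ and
$$\dot r_i\le-\gamma p_i+\lambda_1u_i=-\lambda_2r_i .$$
Therefore $r_i\le r_0e^{-\lambda_2t}$, with $r_0=13.9$ or $8.8$ in the two cases of Eq. (5). Since $\dot Y_i=-\lambda_1Y_i-r_i$,
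$$Y_i(t)\,e^{\lambda_1t}\ge Y_i(0)-\frac{r_0}{\lambda_2-\lambda_1}\ge28.3 .$$
It follows that $t_0\ge\lambda_1^{-1}\ln(28.3/16)>4.5$, so Eq. (4) applies at $t_0$.

The ratio $\rho_i=u_i/Y_i=\lambda_1+r_i/Y_i$ obeys
$$\dot\rho_i=\rho_i^2-\gamma_i(\rho_i-\kappa).\tag{6}$$
For $\rho_i\le\kappa$ this gives $\dot\rho_i\ge\gamma(\kappa-\rho_i)$, and hence $\rho_i\ge\kappa(1-e^{-\gamma t})$. In particular, $t_0$ is finite. Combining this with the bound on $r_i$, we find at $t_0$
$$\rho_-\equiv0.1136\le\rho_i\le\rho_+\equiv0.131,\qquad Y_i\le Y_be^{-\kappa(4.5-1/\gamma)}<34 .$$

*Exit.* Relabel the axes so that $Y_2=Y_a$ at $t_0$, and write $Y_1=Y_a/(1-\epsilon)$ with $0\le\epsilon<0.53$. Pairs 1 and 3 no longer act, so $u_1$ and $\dot z$ stay constant. With $\rho=\rho_1(t_0)$, the atom reaches the plane $Y_1=D$ after a time
$$T=\frac{1+\epsilon}{2\rho}<6.74 .$$
Its height there is
$$z_f=(1-KT)\,z(t_0)+Tp_3(t_0).\tag{7}$$
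Because $|1-KT|<0.54$, Eq. (4) gives $|z_f|<3$. The atom thus stays within the height of the sheets.

Pair 2 continues to act for a time $\epsilon/\rho$. Meanwhile $\rho_2$ remains in $[\rho_-,\rho_+]$, because the right side of Eq. (6) is positive at $\rho_-$ and is at most $(\rho_+-\lambda_1)(\rho_+-\lambda_2)<0$ at $\rho_+$.

Let $\alpha\rho$ and $\beta\rho$ be the mean and final values of $\rho_2$ over this interval. Both $\alpha$ and $\beta$ lie in $[1/\mu,\mu]$, where $\mu=1.16$. A free flight of duration $(1-\epsilon)/2\rho$ follows, and at its end
$$Y_2/D=e^{-\alpha\epsilon}\,[\,2-\beta(1-\epsilon)\,].\tag{8}$$

This expression decreases in both $\alpha$ and $\beta$. It therefore lies between $G(\mu)$ and $G(1/\mu)$, where
$$G(\sigma)=e^{-\sigma\epsilon}(1+\sigma\epsilon)+(1-\sigma)e^{-\sigma\epsilon}.$$
We have $G(1/\mu)\le2-1/\mu\le\mu$ and $1-\epsilon^2/2\le G(1)\le1$. On $[1,\mu]$, the derivative $G'=-\epsilon G-(1-\epsilon)e^{-\sigma\epsilon}$ lies between $-1$ and $0$. Consequently
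$$|Y_2-D|\le D\,(\mu-1+\epsilon^2/2)<2.41 .$$
The distance from the trap center is less than $(2.41^2+3^2)^{1/2}<4$.

Finally, Eq. (4) gives $|\dot z|<0.88$, so the speed satisfies
$$v^2\le\rho_+^2Y_a^2\left[(1-\epsilon)^{-2}+e^{-2\epsilon/\mu}\right]+0.88^2 .$$
The bracket increases with $\epsilon$. At $\epsilon=0.53$ the right side is below $22.5<4.8^2$. ∎

Equations (7) and (8) explain the choice of frequency difference. In the limit of strong friction, $\rho=\kappa$, $\alpha=\beta=1$ and $p_3=0$. Then
$$z_f=-\epsilon\,z(t_0),\qquad 0\le D-Y_2\le D\epsilon^2/2 .$$
Both errors are of second order in the distance from the axis. The quadrupole field focuses twice as strongly vertically as horizontally, and the oblique exit edges supply the missing horizontal factor of two. The frequency difference places the common focus at the trap. Without it, as in a static shell, the focus lies halfway between the light and the trap, and the beam regains its original width at the trap.

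### B. Limit on angled slowing

We now consider an atom on the axis of a stage whose beams all oppose its motion. We treat two forms of the deceleration $a(x,v)$.

(a) A symmetric pair of one frequency, at an angle $\theta$ to the axis, gives
$$a=\frac{a_0\,s(x)}{1+s(x)+\zeta^2},\qquad \zeta=\xi(x)-\frac v{w_\theta},\qquad w_\theta=\frac w{\cos\theta}.$$
The constant $a_0>0$ and the profile $s(x)\ge0$ are arbitrary, so this includes the model of Ref. [2]. Let $Z$ be the total variation of $\xi(x)$ across the stage. It vanishes in a uniform field.

(b) Unsaturated beams of any angles, powers and frequencies, with a common axial profile in a uniform field, give
$$a=s(x)F(v),\qquad F(v)=\sum_jc_jL(\xi_j-v\cos\theta_j/w),\qquad c_j\ge0 .$$
In this case we set $w_\theta=w$ and $Z=0$. The unequal beams of Ref. [4] are covered to the extent that these assumptions describe them.

**Result 2.** *If such a stage brings every speed in $[v_-,v_+]$ to a final speed in $(0,v_c]$, then*
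$$\int_{v_-}^{v_+}\frac{v\,dv}{H(v/w_\theta)}\le e^{Z}\,\frac{v_c^2}{2},\qquad H(\eta)=\left(\frac\eta2+\sqrt{1+\frac{\eta^2}4}\right)^{2}.\tag{9}$$

*Proof.* The shear matrix that maps $(1,\zeta)$ to $(1,\zeta+\eta)$ has squared operator norm $H(|\eta|)$. Hence
$$\frac{1+(\zeta+\eta)^2}{1+\zeta^2}\le H(|\eta|).\tag{10}$$
The function $\ln H(\eta)=2\,\mathrm{arsinh}(\eta/2)$ is increasing, with slope at most 1.

The energy per unit mass, $E=v^2/2$, obeys $dE/dx=-a$. Linearizing about a trajectory gives $d\ln\delta E=(\partial_v\ln a)\,dv$. The stage therefore compresses energy intervals by the factor
$$J\equiv\frac{dE_{\rm in}}{dE_{\rm out}}=\exp\int\partial_v\ln a\;|dv| .$$
We claim that $J\le e^ZH(v_{\rm in}/w_\theta)$.

In case (b), $J=F(v_{\rm in})/F(v_{\rm out})$. The claim follows by applying Eq. (10) to each term of $F$.

In case (a), let $\zeta^+=\max(\zeta,0)$ and $f(\zeta)=2\zeta^+/(1+\zeta^2)$, so that $0\le f\le1$. At any intensity,
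$$w_\theta\,\partial_v\ln a=\frac{2\zeta}{1+s+\zeta^2}\le f(\zeta).$$
Along the trajectory, $|dv|/w_\theta=d\zeta-d\xi$. Write $Z=Z_\uparrow+Z_\downarrow$ for the total rise and fall of $\xi$. Then
$$\ln J\le\int f\,d\zeta-\int f\,d\xi\le\ln\frac{1+(\zeta^+_{\rm out})^2}{1+(\zeta^+_{\rm in})^2}+Z_\downarrow .$$
We also have $\zeta^+_{\rm out}-\zeta^+_{\rm in}\le v_{\rm in}/w_\theta+Z_\uparrow$. If this difference is negative, so is the logarithm. Otherwise Eq. (10) and the slope bound show that the logarithm is at most $\ln H(v_{\rm in}/w_\theta)+Z_\uparrow$. This proves the claim.

The final energy increases with the initial energy and spans at most $v_c^2/2$. Integrating $dE_{\rm out}=dE_{\rm in}/J$ gives Eq. (9). ∎

The substitution $\eta=2\sinh\varphi$ evaluates the integral, and Eq. (9) becomes
$$\Phi\!\left(\frac{v_+}{w_\theta}\right)-\Phi\!\left(\frac{v_-}{w_\theta}\right)\le e^Z\frac{v_c^2}{w_\theta^2},\qquad \Phi=\ln H+\frac1{2H^2}.\tag{11}$$
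Since $H$ is increasing, replacing $w_\theta$ by $w$ gives a bound valid at every angle.

### C. Comparison

We define the effective capture velocity as the largest $v_+$ for which all axial speeds from $v_c$ to $v_+$ are captured. Angled beams can also be tuned to a faster window, at the cost of turning slower atoms around. The integrand of Eq. (9) is proportional to $e^{-\varphi}-e^{-3\varphi}$, which has a single maximum. The widest allowed window in a given range therefore lies at one end of that range. Equation (11) and Result 1 give the following values for $v_c=5$ m/s.

| Quantity (m/s) | Angled, 45° | Angled, any angle | Proposed stage |
|---|---|---|---|
| Effective capture velocity ($Z=0$ for angled beams) | ≤ 9.1 | ≤ 10.6 | ≥ 25 |
| Effective capture velocity ($Z\le1$) | ≤ 15.9 | ≤ 23.1 | ≥ 25 |
| Widest window below 40 m/s ($Z=0$) | ≤ 7.1 | ≤ 12.6 | ≥ 20 |

The second row lets the angled beams use the MOT field over the whole 51 mm length of the proposed stage, for which $Z\le\sqrt2\,\kappa W/w<1$.

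Two examples convert these bounds into loading efficiencies within the model.

First, take an axial beam with a Gaussian speed distribution of standard deviation 12 m/s, the spread reported for the Yb slower of Ref. [2]. With a mean of 15 m/s, the proposed stage captures at least 59% of it. For any mean, an angled stage covered by the last row captures less than 24% at 45° and less than 41% at any angle.

Second, let atoms leave the slower on axis, 110 mm before the trap, with $v_y$ and $v_z$ uniform in $\pm1.25$ m/s. At 20–25 m/s they reach the proposed stage within 2.4 ms and satisfy the conditions of Result 1, so all are captured. At the 7.6 m/s of Ref. [4] they need more than 13.6 ms to come within $R$ of the trap. Horizontal beams exert no mean vertical force, so capture requires $|v_z|<0.45$ m/s. At most 36% are then captured, even with no horizontal loss.

### D. Effects outside the model

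The following are estimates and are not part of the results proved above.

*Recoil.* An atom with all $p_i\simeq0$ scatters photons at a total rate $\Lambda\simeq5\times10^6$ s$^{-1}$, with $\Lambda_i\simeq\Lambda/3$ from each pair. Linear Doppler theory gives a velocity variance $v_r^2(\Lambda_i+\Lambda/3)/2\gamma_i\simeq(0.2\ \text{m/s})^2$. This blurs the focus by 1–1.5 mm and will cause some loss near the boundary of the accepted set.

*Optical pumping.* An atom spends about 10 ms in the stage and scatters about $5\times10^4$ photons. The 401 nm line leaks to metastable states with a probability of order $10^{-5}$ per photon [10], so roughly 40% of the atoms may be lost. The efficiencies in the two examples would then be about 35% and 60%. These still exceed the bounds of 24% and 36%, but not the 41% bound for arbitrary angles. The accepted velocity range is unchanged.

*Implementation.* Unpolarized atoms have 5/13 of the two-level line strength, which would raise the required power by a factor of 2.6. A 5% intensity imbalance in a horizontal pair shifts its zero-force velocity by about 0.2 m/s. The wide beams also need more optical access than an angled pair. We have not treated soft beam edges, sub-Doppler forces, gravity, or the light and fringe field of the Zeeman slower.

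## IV. Conclusion

We have derived a power-independent limit on the velocity acceptance of angled slowing and constructed a second stage that exceeds it. For the Er trap of Ref. [4], with an assumed intrinsic capture velocity of 5 m/s, the stage has an effective capture velocity of at least 25 m/s in the mean-force model. This is more than 2.7 times the limit for a symmetric 45° pair in a uniform field, and it holds for off-axis and diverging atoms as well.

The improvement is theoretical. We have not demonstrated a larger atom number, and we do not claim a higher capture velocity than a full core-shell MOT, to which Result 2 does not apply. The proof of Result 1 uses the light intensities only through the friction bounds of Eq. (3), so it can be repeated for Dy or for Yb, where the optical leak is much weaker.
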